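\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\f}{{\rm f}_{d,r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ut}{\underline{\tau}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Maximal edge-traversal time: a short proof]
{A short proof of the growth order of the maximal edge-traversal time in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima found the order of the largest weight on an optimal path in first-passage percolation on $\Z^d$, for tails of Weibull and Pareto type. We give a short proof of his upper and lower bounds in all dimensions and all regimes, including the two critical ones. The lower bound comes from a single modification argument and needs no concentration inequality. His moment assumptions are weakened to one moment of order greater than one.
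\end{abstract}

\maketitle

\section{Introduction}
First-passage percolation, which goes back to Hammersley and Welsh, equips a graph with random edge weights and studies the resulting shortest paths. Such a path prefers small weights. A long one nevertheless meets places where crossing a slow edge is cheaper than any detour, and one may ask how slow that edge can be. This paper gives a short proof of the answer obtained in \cite{N22}. The book \cite{ADH} contains general background on the model.

\subsection{The setting of the model}
Fix $d\ge2$. The nearest-neighbor edges $e=\langle x,y\rangle$ of $\Z^d$ carry independent non-negative weights $\tau_e$ with the same law $F$. For a path $\gamma=(x_0,\dots,x_l)$, put
\[
\T(\gamma)=\sum_{i=1}^l\tau_{\langle x_{i-1},x_i\rangle},\qquad
\mathcal M(\gamma)=\max_{e\in\gamma}\tau_e .
\]
Let $\T(v,w)$ be the infimum of $\T(\gamma)$ over paths $\gamma:v\to w$, and call a path \emph{optimal} if it attains this infimum. We write $\T_N=\T(0,N\be_1)$, and $\O_N$ for the set of optimal paths from $0$ to $N\be_1$.

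Let $p_c(d)$ and $\vec p_c(d)$ be the thresholds of bond percolation and of oriented bond percolation. Our hypotheses always imply $\P(\tau_e=0)<p_c(d)$, so optimal paths exist almost surely \cite{Kes86}.

\subsection{Overview}
The modification method of van den Berg and Kesten \cite{BK93} shows that optimal paths use arbitrarily large weights when $F$ is unbounded and useful (Definition~\ref{def:useful}). The rate of growth was asked for in \cite{ADH} and determined by Nakajima \cite{N22}. His upper bound reroutes a path along one of many concentric shells, and relies on separate large deviation estimates, notably those of Cosco and Nakajima \cite{CN}. His lower bound plants a grid of fast lines containing some slow edges. It uses three constructions, each with its own analysis of the new optimal path, and then a variance bound to pass from expectations to probabilities.

Andjel and Vares \cite{AV} and Jacquet \cite{J} prove that optimal paths meet a fixed weight level, or a fixed local pattern, by comparing them with the best paths that avoid it. Damron, Hanson, Janjigian, Lam and Shen \cite{DHJLS} bound the expected number of large weights on an optimal path. Their lower bound surrounds a fast detour by slow edges, at a cost that corresponds to the range $r<d-1$ below.

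We take resampling and black boxes from \cite{BK93}, and the comparison with restricted paths from \cite{AV,J}. The shells and the grid are from \cite{N22}, and our weight profiles \eqref{phi} are variants of the ones used there. Random paths were used for upper tail estimates in \cite{CN}, following ideas of \cite{CGM}. The proof becomes short for three reasons.
\begin{itemize}
\item We seal each cell of the grid separately, using a monotone coupling. One comparison then covers every tail, and the new optimal path never has to be located.
\item Modifications in disjoint blocks lead to disjoint events. This replaces the concentration argument.
\item One Chernoff bound, applied to an average over paths, gives the shell estimate in every regime.
\end{itemize}

\subsection{Main results}
For $r\ge0$, define
\[
\f(N)=\begin{cases}
(\log N)(\log\log N)^{-1}&\text{if }r=0,\\
(\log N)^{1/(1+r)}&\text{if }0<r<d-1,\\
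(\log N)^{1/d}(\log\log N)^{(d-2)/d}&\text{if }r=d-1,\\
(\log N)^{1/d}&\text{if }d-1<r<d,\\
(\log N)^{1/d}(\log\log N)^{-1/d}&\text{if }r=d,\\
(\log N)^{1/r}&\text{if }r>d.
\end{cases}
\]
We use the following tail conditions, in which $\eta,a,b,\alpha,\beta,\rho>0$ and $\kappa>1$ are arbitrary constants. For $r=0$ they are
\begin{align*}
&({\rm U}_0)\quad \E[\tau_e^{1+\eta}]<\infty,\\
&({\rm L}_0)\quad \P(t<\tau_e<\kappa t)\ge\alpha t^{-\beta}\quad\text{for }t>\rho,\\
\intertext{and for $r>0$ they are}
&({\rm U}_r)\quad \P(\tau_e\ge t)\le ae^{-bt^r}\quad\text{for }t\ge0,\\
&({\rm L}_r)\quad \P(t<\tau_e<\kappa t)\ge\alpha e^{-\beta t^r}\quad\text{for }t>\rho.
\end{align*}

\begin{thm}\label{thm:upper}
Let $r\ge0$. If $({\rm U}_r)$ holds and $\P(\tau_e=0)<p_c(d)$, then for some $C>0$,
\[
\lim_{N\to\infty}\P\Big(\sup_{\gamma\in\O_N}\mathcal M(\gamma)\le C\f(N)\Big)=1.
\]
\end{thm}

\begin{Def}[\cite{BK93}]\label{def:useful}
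Write $\ut$ for the minimum of the support of $F$. The law $F$ is \emph{useful} if $\P(\tau_e=\ut)$ is less than $p_c(d)$ in the case $\ut=0$, and less than $\vec p_c(d)$ in the case $\ut>0$.
\end{Def}

\begin{thm}\label{thm:lower}
Let $r\ge0$. Suppose that $F$ is useful and that $({\rm U}_0)$ and $({\rm L}_r)$ hold. For every $\epsilon>0$ there is $c>0$ such that, for all large $N$,
\[
\P\Big(\inf_{\gamma\in\O_N}\mathcal M(\gamma)\ge c\,\f(N)\Big)\ge1-N^{-1+\epsilon}.
\]
\end{thm}

\begin{remark}
These statements contain the four main theorems of \cite{N22}. In place of $({\rm U}_0)$, that paper assumes a second moment when $r=0$, and all moments for the lower bound when $r>0$. We do not treat the almost sure box-to-box variants which it records in a remark.
\end{remark}

The proofs quote two standard estimates, neither of which concerns large weights.

\begin{lem}[{\cite[Proposition 5.8]{Kes86}}]\label{lem:K}
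If $\P(\tau_e=0)<p_c(d)$, there are $c,C>0$ such that the following holds for all $n$. With probability at least $1-Ce^{-cn}$, every self-avoiding path from $0$ with at least $n$ edges has passage time at least $cn$.
\end{lem}

\begin{lem}[{\cite[Lemma 5.5]{BK93}}]\label{lem:BK}
If $F$ is useful, there are $\delta,c>0$ such that for all $v,w\in\Z^d$,
\[
\P\big(\T(v,w)<(\ut+\delta)|v-w|_1\big)\le e^{-c|v-w|_1}.
\]
\end{lem}

\subsection{Notation and terminology}
\begin{itemize}
\item Positive constants $c,C$ may vary between occurrences. They depend only on $d$, $r$, $F$ and the constants in the hypotheses.
\item $D_k(x)=\{y\in\Z^d:|y-x|_\infty\le k\}$ and $D_k=D_k(0)$.
\item For $D\subset\Z^d$, the set $\partial D$ consists of the vertices of $D$ with a neighbor outside $D$, and $\iota(D)=D\setminus\partial D$.
\item An edge or a path lies in $D$ if all its vertices do. The infimum of $\T(\gamma)$ over paths $\gamma:v\to w$ in $D$ is $\T_D(v,w)$.
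\item The \emph{shell diameter} of a cube $D$ is $\Delta(D)=\max_{v,w\in\partial D}\T_{\partial D}(v,w)$.
\end{itemize}
For integers $1\le k\le L$, set
\[
\psi(k,L)=\begin{cases}
\log L&\text{if }r=0,\\
L^r&\text{if }0<r<d-1,\\
L^r(\log(k+1))^{2-d}&\text{if }r=d-1,\\
L^rk^{d-1-r}&\text{if }r>d-1,
\end{cases}
\qquad \Psi(L)=\sum_{k=1}^L\psi(k,L).
\]
When $L$ is large, $\psi(k,L)\ge\log L$ for all $k\le L$. In the six cases defining $\f$, the sum $\Psi(L)$ has order, respectively,
\[
L\log L,\quad L^{1+r},\quad L^d(\log L)^{2-d},\quad L^d,\quad L^d\log L,\quad L^r .
\]
Let $\nu\ge1$ be the power of $L$ in this list. For each fixed $s>0$ and all large $N$, substitution gives
\begin{equation}\label{scale}
c\,s^\nu\log N\le\Psi(\lfloor s\,\f(N)\rfloor)\le Cs^\nu\log N,
\end{equation}
with $c,C$ independent of $s$.

\subsection{Heuristics and reader's guide}
Forcing an optimal path through a weight of order $L$ at a given place costs about $e^{-\Psi(L)}$ in probability. There are polynomially many places, so the largest weight should solve $\Psi(L)\asymp\log N$.

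For the upper bound (Section~\ref{sec:upper}), such a weight can be used only if all $L$ shells around it are slow, and the $k$-th shell costs $\psi(k,L)$. For the lower bound (Section~\ref{sec:lower}), we build fast roads which can be entered either through a slow toll edge or over a wall. The tolls are cheap enough that the roads save time. The walls are so expensive that going around the cell is at least as good as climbing them. Building all this costs $\Psi(L)$.

\section{Proof for the upper bound}\label{sec:upper}
\subsection{General argument}
Theorem~\ref{thm:upper} rests on the following estimate, which is proved in Sections~\ref{sec:avg} and~\ref{sec:shell}.

\begin{prop}\label{prop:shell}
Under $({\rm U}_r)$, there are $M,c>0$ such that for all large $L$ and all $1\le k\le L$,
\[
\P(\Delta(D_k)>ML)\le e^{-c\psi(k,L)} .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Proposition~\ref{prop:shell}]
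By \eqref{scale}, we can take $L=\lfloor s\,\f(N)\rfloor$ with $s$ so large that $e^{-c\Psi(L)}\le N^{-3d}$. Each of the following events has probability tending to one.
\begin{enumerate}
\item Every $\gamma\in\O_N$ lies in $D_{N^2}$.
\item For every $x\in D_{N^2}$ there is $1\le k\le L$ with $\Delta(D_k(x))\le ML$.
\item For $x\in\{0,N\be_1\}$ and all $w\in\partial D_{2L}(x)$, we have $\T(x,w)\le CL$.
\end{enumerate}
Indeed, (1) follows from Lemma~\ref{lem:K} and Markov's inequality, since $\E\T_N\le N\E\tau_e$. The shells around a given $x$ are disjoint, hence independent, so (2) fails with probability at most $(2N^2+1)^de^{-c\Psi(L)}$. For (3), use
\[
\T(x,w)\le\T(x,x+2L\be_1)+\Delta(D_{2L}(x)),
\]
the law of large numbers along a straight segment, and Proposition~\ref{prop:shell}.

Assume (1)--(3), and let $e=\langle x,y\rangle$ be a step of $\gamma\in\O_N$. Recall that subpaths of $\gamma$ are optimal. If $D_L(x)$ contains neither $0$ nor $N\be_1$, then $\gamma$ meets the shell provided by (2) both before and after this step, so $\tau_e\le ML$. If $0\in D_L(x)$, then $\gamma$ visits some $w\in\partial D_{2L}$ after this step, so $\tau_e\le\T(0,w)\le CL$. The case $N\be_1\in D_L(x)$ is symmetric.
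\end{proof}

\subsection{Averaging over paths}\label{sec:avg}
Let $H$ be a face of $D_k$. It is a $(d-1)$-dimensional cube with $2k+1$ vertices per side. When $r>1$ we write $q=r/(r-1)$.

\begin{lem}\label{lem:avg}
For each $v\in H$ there is a random self-avoiding path in $H$, from $v$ to a uniformly distributed vertex of $H$, with the following property. If $\theta^v_e$ is the probability that it uses $e$, then
\[
\sum_e\theta_e^v\le Ck,\qquad\text{and, if $r>1$,}\qquad
\Big(\sum_e(\theta^v_e)^q\Big)^{r-1}\le\frac{CL^r}{\psi(k,L)} .
\]
\end{lem}

\begin{proof}
Let $J=\lceil\log_2(2k+1)\rceil$. Choose cubes $\{v\}=H_0\subset\dots\subset H_J=H$ such that $H_i$ has $2^i$ vertices per side for $i<J$. Let $X_i$ be independent and uniform on $H_i$. Join $X_i$ to $X_{i+1}$ by adjusting the coordinates one after another, in a fixed order. Concatenate these legs and erase loops.

The leg from $X_i$ to $X_{i+1}$ lies in $H_{i+1}$. It can use a given edge only if $d-2$ specified coordinates of the pair $(X_i,X_{i+1})$ take specified values, which has probability at most $2^{-i(d-2)}$. Hence $\theta_e^v\le2\cdot2^{-i(d-2)}$, where $i$ is the least index for which $e$ lies in $H_{i+1}$. (Sum a geometric series if $d\ge3$; the bound is trivial if $d=2$.) Since $H_{i+1}$ has at most $C2^{i(d-1)}$ edges, we get $\sum_e\theta^v_e\le C2^J\le Ck$, and
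\[
\sum_e(\theta^v_e)^q\le C\sum_{i<J}2^{i(d-1-q(d-2))}=C\sum_{i<J}2^{i(r-d+1)/(r-1)} .
\]
The $(r-1)$-th power of the last sum is at most $C$, $CJ^{d-2}$ or $Ck^{r-d+1}$, according as $r<d-1$, $r=d-1$ or $r>d-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shell}}\label{sec:shell}
Write $\psi=\psi(k,L)$. Let $\sigma_e=\tau_e$ if $r>1$ and $\sigma_e=\min\{\tau_e,L\}$ if $r\le1$, and put $Y_v=\sum_e\theta_e^v\sigma_e$. We will check two facts.
\begin{itemize}
\item[(a)] For some $\lambda\ge c\psi/L$, we have $\log\E e^{\lambda Y_v}\le C\lambda L$ for all $v\in H$.
\item[(b)] With probability at least $1-Ce^{-c\psi}$, every edge $e=\langle x,y\rangle$ of $H$ satisfies $\T_H(x,y)\le\sigma_e$.
\end{itemize}

These imply the proposition. By (a), $\P(Y_v>M'L)\le e^{-(d+1)\psi}$ for a large constant $M'$. The face has at most $(3L)^{d-1}\le e^{d\psi}$ vertices, so $\max_vY_v\le M'L$ with probability at least $1-e^{-\psi}$. On the event in (b), the average of $\T_H(v,x)$ over $x\in H$ is at most $Y_v$. Averaging the triangle inequality then gives $\T_H(v,w)\le Y_v+Y_w$. Any two of the $2d$ faces meet a common face, so $\Delta(D_k)\le6M'L$ with probability at least $1-Ce^{-c\psi}$. As $\psi\ge\log L$, the prefactor can be absorbed by decreasing $c$.

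\smallskip\noindent\emph{The case $r>1$.}
Here (b) is trivial. For all $t\ge0$,
\[
\log\E e^{t\tau_e}\le C(t+t^q).
\]
This follows from convexity for $t\le1$, and from Young's inequality $t\tau_e\le\frac b2\tau_e^r+Ct^q$ for $t\ge1$. Take $\lambda=\psi/L$. Lemma~\ref{lem:avg} gives $\lambda^{q-1}\sum_e(\theta_e^v)^q\le CL$, and therefore
\[
\log\E e^{\lambda Y_v}\le C\lambda\sum_e\theta^v_e+C\lambda^q\sum_e(\theta_e^v)^q\le C\lambda L .
\]

\smallskip\noindent\emph{The case $0\le r\le1$.}
We use the classical truncation method (see \cite{Nag}). Let $g(t)=\eta\log(1+t)$ if $r=0$, and $g(t)=\frac b2t^r$ otherwise. Then $g$ is increasing and concave, $g(0)=0$, $g(L)\ge c\psi$, and $A:=\E[\tau_ee^{g(\tau_e)}]<\infty$. Take $\lambda=g(L)/L$. Concavity gives $\lambda\sigma_e\le g(\tau_e)$, so for $0\le t\le\lambda$,
\[
\E e^{t\sigma_e}\le1+t\,\E[\sigma_ee^{t\sigma_e}]\le e^{At}.
\]
Thus $\log\E e^{\lambda Y_v}\le A\lambda\sum_e\theta_e^v\le C\lambda L$, which is (a).

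For (b), the endpoints $x,y$ of an edge of $H$ are joined in $H$ by $d-1$ edge-disjoint paths of length at most three: the edge itself, and a path around a unit square in each of the other $d-2$ directions. Markov's inequality and $g(L/3)\ge g(L)/3$ give
\[
\P(\T_H(x,y)>L)\le\big(3\,\P(\tau_e>L/3)\big)^{d-1}\le\big(9AL^{-1}e^{-g(L)/3}\big)^{d-1}.
\]
A union bound over the at most $CL^{d-1}$ edges of $H$ proves (b).\qed

\section{Proof for the lower bound}\label{sec:lower}
\subsection{From one block to the lower bound}
Take $\delta$ from Lemma~\ref{lem:BK}, and take $M$ from Proposition~\ref{prop:shell} applied with $({\rm U}_0)$. Fix an integer $m>d$ so large that
\begin{equation}\label{choice-m}
R:=M+(2m+1)(\ut+\delta/2)<2(m-d)(\ut+\delta).
\end{equation}
Let $L=\lfloor s\,\f(N)\rfloor$, where $s>0$ will be chosen at the end. Throughout, $N$ is large depending on $s$, and the constants $c,C$ do not depend on $s$. An edge is \emph{heavy} if its weight exceeds $h:=\delta L/(4\kappa)$.

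For $z\in\Z^d$, define the \emph{cell} $Q_z$ and the \emph{block} $B_z$ by
\[
Q_z=D_L(2Lz),\qquad B_z=\bigcup_{|y-z|_1\le m}Q_y .
\]
The cells in this union are called the cells of $B_z$. A block meets at most $K:=(4m+3)^d$ blocks, itself included.

\begin{Def}
A site $z$ is \emph{black} if the following hold.
\begin{itemize}
\item[(B1)] Every cell $Q$ of $B_z$ satisfies $\Delta(Q)\le ML$.
\item[(B2)] Every path in $B_z$ from $Q_z$ to $\partial B_z$ has passage time greater than $RL$.
\end{itemize}
\end{Def}

\begin{lem}\label{lem:black}
Let $n=\lfloor N/(2L)\rfloor$. With probability at least $1-2^{-n}$, every path from $0$ to $N\be_1$ meets $Q_z$ for at least $n/2$ black sites $z$.
\end{lem}

\begin{proof}
Let $\xi$ be the probability that a given site is not black. We first show that $\xi\to0$ as $L\to\infty$. Proposition~\ref{prop:shell} takes care of (B1). A vertex $u\in\partial B_z$ lies on an edge leaving $B_z$, hence in a cell $Q_y$ with $|y-z|_1>m$. So $|u-x|_1\ge2(m-d)L$ for all $x\in Q_z$. By \eqref{choice-m} and Lemma~\ref{lem:BK}, (B2) fails with probability at most $CL^{2d}e^{-cL}$.

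Given a path from $0$ to $N\be_1$, map each vertex $x$ to the site with coordinates $\lfloor(x_i+L)/(2L)\rfloor$, and erase loops. This produces a self-avoiding path of $n$ sites, starting at $0$, whose cells are all met by the given path. If at least $n/2$ of these sites are not black, then at least $n/(2K)$ of the non-black ones have pairwise disjoint blocks. Sites with disjoint blocks are black independently. Summing over the coarse path and the subset, we bound the probability of failure by $(2d)^n2^n\xi^{n/(2K)}$, which is at most $2^{-n}$ for large $L$.
\end{proof}

We attach two events to each site $z$.
\begin{itemize}
\item[$A_z$:] The site $z$ is black, $0,N\be_1\notin B_z$, and some $\gamma\in\O_N$ without heavy edges meets $Q_z$.
\item[$G_z$:] Some path $0\to N\be_1$ whose heavy edges all lie in $B_z$ is strictly faster than every path $0\to N\be_1$ having no heavy edge in $B_z$.
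\end{itemize}
If $B_z$ and $B_{z'}$ are disjoint, then so are $G_z$ and $G_{z'}$. Indeed, if both events occurred, each of the two witnessing paths would be strictly faster than the other. Hence at most $K$ of these events occur at once, and
\begin{equation}\label{disjoint}
\sum_z\P(G_z)\le K .
\end{equation}

\begin{prop}\label{prop:mod}
For all $z\in\Z^d$, we have $\P(G_z)\ge e^{-C\Psi(L)}\P(A_z)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Proposition~\ref{prop:mod}]
Let $\mathcal E$ be the event that some $\gamma\in\O_N$ has no heavy edge. At most $2K$ blocks contain $0$ or $N\be_1$. So if $\mathcal E$ and the event of Lemma~\ref{lem:black} both occur, then at least $n/2-2K\ge n/4$ of the events $A_z$ occur. Markov's inequality, Proposition~\ref{prop:mod} and \eqref{disjoint} give
\[
\P(\mathcal E)\le2^{-n}+\frac4n\sum_z\P(A_z)\le2^{-n}+\frac{4K}{n}\,e^{C\Psi(L)} .
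\]
By \eqref{scale}, we can choose $s$ so that $e^{C\Psi(L)}\le N^{\epsilon/2}$. Then $\P(\mathcal E)\le N^{-1+\epsilon}$ for large $N$. Outside $\mathcal E$, every $\gamma\in\O_N$ satisfies $\mathcal M(\gamma)>h\ge\frac{\delta s}{8\kappa}\f(N)$.
\end{proof}

\subsection{Paving a cell}
We describe the construction in $Q=D_L$; other cells are handled by translation. An \emph{inner edge} of $Q$ is an edge with an endpoint in $\iota(Q)$. The \emph{cross} $S$ is the set of vertices of $\iota(Q)$ on the coordinate axes, and the \emph{gates} are the $2d$ vertices $\pm L\be_i$. An inner edge is a \emph{road} if both its endpoints are in $S$, a \emph{toll} if it joins $S$ to a gate, and a \emph{wall} otherwise.

For $x\in Q$, let
\[
j_x=1+|x|_1-|x|_\infty,\qquad k_x=L-|x|_\infty .
\]
Both quantities change by at most one along an edge. Moreover $j_x=1$ on $S$, and $k_x=0$ exactly on $\partial Q$. For integers $j,k\ge1$, define
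\begin{equation}\label{phi}
\phi(j,k)=\begin{cases}
\mathbf 1_{\{j=1\}}&\text{if }0\le r<d-1,\\[2pt]
\mathbf 1_{\{j\le\sqrt L\}}\,\big(j\log(k+1)\big)^{-1}&\text{if }r=d-1,\\[2pt]
(j+k)^{-1}&\text{if }r>d-1.
\end{cases}
\end{equation}
This function is non-increasing in each variable, and
\begin{equation}\label{phi-sum}
\sum_{j=1}^k\phi(j,2k)\ge\frac14\qquad\text{for }1\le k\le L .
\end{equation}
The first and third cases are immediate. In the second, use
\[
\sum_{j\le\sqrt k}\frac1j\ge\log(\lfloor\sqrt k\rfloor+1)\ge\tfrac12\log(k+1)\ge\tfrac14\log(2k+1).
\]
For $x\in\iota(Q)$, put $W(x)=4ML\,\phi(j_x,k_x)$.

\begin{Def}
The cell $Q$ is \emph{paved} if every inner edge $e$ obeys its constraint:
\[
\begin{cases}
\tau_e\le\ut+\delta/4&\text{if $e$ is a road},\\
h<\tau_e<\kappa h&\text{if $e$ is a toll},\\
\tau_e\ge\max\{W(x):x\in e\cap\iota(Q)\}&\text{if $e$ is a wall}.
\end{cases}
\]
\end{Def}

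\begin{lem}\label{lem:paved}
In a paved cell, the following hold.
\begin{itemize}
\item[(i)] The straight path from the center to any gate has passage time at most $(\ut+\delta/2)L$.
\item[(ii)] A path from $S$ to $\partial Q$ which uses no toll has passage time at least $ML$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $\kappa h=\delta L/4$. For (ii), stop the path at its first visit to $\partial Q$, and let $(x_1,\dots,x_l)$ be the part that starts at its last visit to $S$. All edges of this part are walls. Put $k=k_{x_1}$. Then $l>k$, and for $i\le k$ we have $j_{x_i}\le i$ and $1\le k_{x_i}\le2k$. By \eqref{phi-sum}, the passage time is at least
\[
\sum_{i=1}^kW(x_i)\ge4ML\sum_{i=1}^k\phi(i,2k)\ge ML.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cost}
A cell is paved with probability at least $e^{-C\Psi(L)}$.
\end{lem}

\begin{proof}
The constraints on different edges are independent. The roads contribute a factor at least $e^{-CL}$. If $r=0$, there are at most $CL$ tolls and walls with a non-trivial constraint. By $({\rm L}_0)$ each contributes at least $L^{-C}$, and the claim follows.

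Let $r>0$. By $({\rm L}_r)$, the tolls contribute at least $e^{-CL^r}\ge e^{-C\Psi(L)}$, and $\P(\tau_e\ge t)\ge e^{-C(1+t^r)}$ for all $t\ge0$. It therefore suffices to show that
\[
\sharp\{x:W(x)>0\}+\sum_xW(x)^r\le C\Psi(L).
\]
At most $Cj^{d-2}$ vertices have $(j_x,k_x)=(j,k)$: once a coordinate of largest modulus and its sign are chosen, the other $d-1$ coordinates form a vector of $\ell^1$-norm $j-1$. In the three cases of \eqref{phi}, the first term is thus at most $CL$, $CL^{(d+1)/2}$ and $CL^d$, respectively. Each bound is at most $C\Psi(L)$. The second term is at most
\[
CL^r\sum_{k=1}^L\sum_{j\ge1}j^{d-2}\phi(j,k)^r
\le CL^r\sum_{k=1}^L
\begin{cases}
1&\text{if }r<d-1,\\
(\log L)(\log(k+1))^{1-d}&\text{if }r=d-1,\\
k^{d-1-r}&\text{if }r>d-1.
\end{cases}
\]
This is $C\Psi(L)$ in the first and third cases. In the second it has order $L^d(\log L)^{2-d}$, as does $\Psi(L)$.
\end{proof}

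\subsection{Proof of Proposition~\ref{prop:mod}}
Let $P_z$ be the event that all cells of $B_z$ are paved. Different cells have no inner edge in common, so $\P(P_z)\ge e^{-C\Psi(L)}$ by Lemma~\ref{lem:cost}.

Define a configuration $\tau^*$ as follows. If an inner edge of a cell of $B_z$ violates its constraint, replace its weight by an independent sample from $F$ conditioned on that constraint. Keep all other weights. Then $\tau^*$ has law $\P(\,\cdot\mid P_z)$, and we write $\T^*$ for its passage times. The weights on the boundaries of cells are unchanged, as are those of edges not lying in $B_z$. Since the constraint on a wall is a lower bound,
\begin{equation}\label{monotone}
\tau^*_e\ge\tau_e\quad\text{unless $e$ is a road or a toll of a cell of $B_z$.}
\end{equation}
It is enough to prove that $\tau\in A_z$ implies $\tau^*\in G_z$, for then
\[
\P(G_z)\ge\P(P_z)\,\P(G_z\mid P_z)\ge e^{-C\Psi(L)}\P(A_z).
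\]
Suppose that $\tau\in A_z$, and let $\gamma$ be an optimal path without heavy edges that meets $Q_z$.

\smallskip\noindent\emph{Step 1: the roads save time.}
Let $u$ and $v$ be the first and last vertices of $\gamma$ in $B_z$. Both belong to $\partial B_z$, and $\gamma$ visits $Q_z$ between them. By (B2), the part of $\gamma$ from $u$ to $v$ has $\T$-time greater than $2RL$.

The vertex $u$ lies on the boundary of some cell $Q_y$ of $B_z$. Follow $\partial Q_y$ from $u$ to a gate, go to the center of $Q_y$, and then move from center to center through at most $m$ further cells of $B_z$ to the center of $Q_z$. By (B1) and Lemma~\ref{lem:paved}(i), this can be done in $\T^*$-time at most
\[
ML+(2m+1)(\ut+\delta/2)L=RL .
\]
The same holds for $v$. Replace the part of $\gamma$ from $u$ to $v$ by these two routes. The resulting path $\gamma^*$ satisfies $\T^*(\gamma^*)<\T_N$, and all its $\tau^*$-heavy edges lie in $B_z$.

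\smallskip\noindent\emph{Step 2: no time is saved without a toll.}
Let $\pi:0\to N\be_1$ have no $\tau^*$-heavy edge in $B_z$. In particular, it uses no toll of a cell of $B_z$. Its endpoints are outside $B_z$. So each visit of $\pi$ to the cross of a cell $Q$ of $B_z$ takes place during an excursion, that is, a subpath with its ends on $\partial Q$ and its other vertices in $\iota(Q)$.

By Lemma~\ref{lem:paved}(ii), an excursion that visits the cross has $\T^*$-time at least $ML$. By (B1), its ends are joined in $\partial Q$ by a path of $\T^*$-time at most $ML$. Replace every such excursion by such a path. The new path $\pi'$ avoids the crosses of all cells of $B_z$, so \eqref{monotone} gives
\[
\T^*(\pi)\ge\T^*(\pi')\ge\T(\pi')\ge\T_N>\T^*(\gamma^*).
\]
Thus $\gamma^*$ witnesses $\tau^*\in G_z$.\qed

\end{document}
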